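\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Def}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Hd}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\intd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\title{\bf The elastica and Canham--Helfrich functionals as large mass limits of a non-local Ginzburg--Landau energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Ginzburg--Landau energy with a repulsive Yukawa interaction in dimensions $2\le d\le 7$, when the thickness of the interfaces is a small but fixed fraction of the screening length. We prove that the uniform phases are ground states exactly up to the coupling at which the tension of a planar interface vanishes, and we determine the large mass limit near this coupling. In the plane, the $\Gamma$-limit is the relaxation of the perimeter plus Euler's elastica functional. For thin interfaces this confirms a prediction of Muratov, Novaga and Simon. In higher dimensions, the $\Gamma$-limit on smooth sets is a Canham--Helfrich functional, and a corresponding lower bound holds for all sets. Mass-constrained minimizers in a large container converge to disks or annuli in two dimensions, and to balls in three.
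\end{abstract}

\tableofcontents

\section{Introduction}

Charged monolayers, copolymer melts and activator--inhibitor systems form patterns because a tendency to phase separation is frustrated by a repulsion of longer range \cite{SA,ABJ,OK,Mur}. Their mean-field description is by an order parameter $u:\R^d\to\R$ with the energy
\begin{align}\label{eq:E}
E_\gamma(u):=\int\Big(\frac\delta2|\nabla u|^2+\frac1\delta W(u)\Big)\intd x-\gamma N(u),
\end{align}
where
\begin{align}\label{eq:WN}
W(u):=\frac12(1-u^2)^2,\qquad N(u):=\frac14\iint K(x-y)\big(u(x)-u(y)\big)^2\intd x\intd y .
\end{align}
Here $K$ is the interaction kernel, $\delta$ is the ratio of the interface thickness to the range of $K$, and $\gamma$ is the strength of the repulsion. The cases we have in mind are those of the Yukawa potential $e^{-|x|}/|x|$ in two and three dimensions.

The repulsion lowers the tension of an interface between the phases $u=\pm1$. At a critical coupling this tension vanishes, and the cost of a large domain should then be governed by the curvature of its boundary. Formal expansions of this kind are the standard way of obtaining the bending energy of Canham and Helfrich \cite{Hel} from Ginzburg--Landau theories, see for example \cite{GZ}. They presuppose that configurations of low energy consist of gently curved and well separated layers.

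For the sharp interface version of \eqref{eq:E} in the plane, this picture was established by Muratov, Novaga and Simon \cite{MNS}, who obtained the relaxed elastica functional as a $\Gamma$-limit. The subcritical regime had been treated by Pegon \cite{Peg} and by Merlet and Pegon \cite{MP}. For the three-dimensional Yukawa drop see \cite{BDT}, and for stripes in the supercritical regime see \cite{DR,Reg}. The authors of \cite{MNS} predict that the same limit behavior occurs for the diffuse interface energy, see \cite[(1.4)]{MNS}. They propose this as an alternative answer to De Giorgi's question \cite{DG} of obtaining curvature energies from phase field models. They also leave open the three-dimensional problem.

De Giorgi's original functional does not have the expected limit \cite{BFP}. A modified version does, by the results of R\"oger and Sch\"atzle \cite{RS} in dimensions two and three and of Nagase and Tonegawa \cite{NT} in dimension two. That functional, however, already contains the square of a diffuse mean curvature. The elastica has also been derived from a planar sharp interface model of bilayers by Peletier and R\"oger \cite{PR}. For frustrated phase field energies, the results we know of concern the leading order. Convergence to the perimeter under a smallness condition on the destabilizing term was proved in \cite{CDFL,CSZ} for local models, and in \cite{FHLZ} for \eqref{eq:E} with $K=(1-\Delta)^{-1}$. These results do not locate the threshold in dimensions $d\ge2$.

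In this paper we find the threshold and derive the bending energy from \eqref{eq:E}, in all dimensions up to seven and for every sufficiently small $\delta$. The parameter $\delta$ is \emph{not} sent to zero. For this reason the result cannot be deduced from a sharp interface theorem: a domain of size $\lambda\to\infty$ has bending energy of order $\lambda^{-2}$ per unit area, far below the error made in replacing the diffuse interface by a sharp one. The threshold itself has to be known to this accuracy, although it is not explicit. Moreover, the optimal profile overshoots the wells, and the sign of the exponentially small interaction between distant layers must be controlled at all distances.

Section \ref{sec:main} contains the statements and an outline of the proof. In Section \ref{sec:prelim} we analyze the planar interface. Section \ref{sec:compact} is devoted to coercivity at the critical coupling, and Section \ref{sec:Gamma} to $\Gamma$-convergence. The appendix relates \eqref{eq:E} to the form of the energy written in \cite{MNS}.

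\section{Main results}\label{sec:main}

Throughout, $2\le d\le7$ and $j\in\{1,2\}$ are fixed, and $K$ is the positive radial kernel with Fourier transform
\begin{align}
\widehat K(\xi)=\beta(|\xi|^2),\qquad \beta(s):=(1+s)^{-j/2}.
\end{align}
For $(d,j)=(2,1)$ this is the kernel $e^{-|x|}/(2\pi|x|)$ of \cite{MNS}, and for $(d,j)=(3,2)$ it is the screened Coulomb kernel $e^{-|x|}/(4\pi|x|)$. We write $K^\flat$ for the one-dimensional marginal of $K$, and $E^\flat_\gamma$, $N^\flat$ for the functionals \eqref{eq:E}, \eqref{eq:WN} on the line with kernel $K^\flat$. The critical coupling for sharp interfaces is determined by $\gamma_0\int|t|K^\flat(t)\intd t=\frac43$. Thus $\gamma_0=\frac{2\pi}3$ for $j=1$ and $\gamma_0=\frac43$ for $j=2$. The admissible class is
\[
\mathcal A:=\{u:\ u+1\in H^1(\R^d)\cap L^4(\R^d)\}.
\]

For small $\delta$, Lemma \ref{lem:profile} provides a number $\gamma_c=\gamma_c(\delta)$ and an odd critical point $U$ of $E^\flat_{\gamma_c}$ that connects $-1$ to $1$ and has $E^\flat_{\gamma_c}(U)=0$. Moreover, $\gamma_c\to\gamma_0$ as $\delta\to0$. Our first result says that no configuration becomes favorable before this planar interface does.

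\begin{thm}\label{thm:threshold}
There exists $\delta_0>0$ such that the following holds for $0<\delta<\delta_0$. If $\gamma\le\gamma_c$, then $E_\gamma\ge0$ on $\mathcal A$. If $\gamma>\gamma_c$, then $\inf_{\mathcal A}E_\gamma=-\infty$.
\end{thm}

To describe domains of size $\lambda_n\to\infty$, we take $\gamma_n<\gamma_c$ with
\begin{align}\label{eq:scaling}
\sigma_n:=\lambda_n^2(\gamma_c-\gamma_n)N^\flat(U)\to\sigma\in(0,\infty),
\end{align}
and set
\begin{align}
F_n(v):=\lambda_n^{3-d}E_{\gamma_n}\big(v(\cdot/\lambda_n)\big)\qquad\text{for }v\in\mathcal A,
\end{align}
with $F_n=\infty$ outside $\mathcal A$. We denote by $\chi_\Omega$ the function equal to $1$ in $\Omega$ and to $-1$ elsewhere. A set is called \emph{regular} if it is open and bounded and has a smooth boundary. The second fundamental form of a hypersurface is $A$, and $H:=\tr A$.

\begin{thm}\label{thm:main}
There exists $\delta_0>0$ such that for every $0<\delta<\delta_0$ there are constants $b_1,b_2>0$ with the following properties. Assume \eqref{eq:scaling}, and for regular sets define
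\begin{align}
\tilde F_\sigma(\Omega):=\int_{\partial\Omega}\big(\sigma+b_1H^2+b_2|A|^2\big)\intd\Hd^{d-1}.
\end{align}
\begin{enumerate}[i)]
\item If $\sup_nF_n(v_n)<\infty$, then a subsequence of $v_n$ converges in $L^1_{\rm loc}$ to $\chi_\Omega$ for a set $\Omega$ of finite perimeter.
\item If $v_n-\chi_\Omega\to0$ in $L^1(\R^d)$, $|\Omega|<\infty$ and $\liminf_nF_n(v_n)<\infty$, then there is an integral curvature varifold $V$ with $\|V\|\ge\Hd^{d-1}\llcorner\partial^*\Omega$ and
\[
\liminf_{n\to\infty}F_n(v_n)\ge\int\big(\sigma+b_1|H_V|^2+b_2|A_V|^2\big)\intd\|V\|.
\]
\item For every regular set $\Omega$, the $L^1$ $\Gamma$-limit of $F_n$ at $\chi_\Omega$ equals $\tilde F_\sigma(\Omega)$.
\item If $d=2$, then $F_n$ $\Gamma$-converges on the whole of $-1+L^1(\R^2)$. The limit at $\chi_\Omega$ is the $L^1$-relaxation $\operatorname{rel}\tilde F_\sigma(\Omega)$, and it is infinite at all other functions.
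\end{enumerate}
As $\delta\to0$, we have $b_1\to\frac{j+1}{18}$ and $b_2\to\frac{j+1}{9}$.
\end{thm}

The moduli are given in terms of $U$ by formula \eqref{eq:q}. In the plane the integrand is $\sigma+b\kappa^2$ with $b:=b_1+b_2$, and the relaxation is described in \cite{BM}. For $j=1$, dividing by the Modica--Mortola constant $\frac43$ and restoring the screening length $\sqrt{2\pi}$ turns the limiting value $b=\frac13$ into the coefficient $\frac\pi2$ found in \cite{MNS}. In three dimensions the integrand is $\sigma+(b_1+b_2)H^2-2b_2\det A$, the Canham--Helfrich energy with a negative Gaussian modulus.

In the whole space, mass can be spread over the majority phase at arbitrarily small cost. We therefore consider minimizers in a container.

\begin{cor}\label{cor:min}
Under the assumptions of Theorem \ref{thm:main}, let $d\in\{2,3\}$ and let $R$ be sufficiently large. Then $F_n$ has a minimizer $v_n$ among all $v$ with $v+1\in H^1_0(B_R)$ and $\int(v+1)\intd x=2|B_1|$. Along a subsequence, $v_n-\chi_\Omega\to0$ in $L^1$. If $d=3$, then $\Omega$ is a unit ball. If $d=2$, then $\Omega$ is a unit disk for $\pi\sigma/(2b)>\bar\sigma$ and a possibly non-concentric annulus for $\pi\sigma/(2b)<\bar\sigma$, where $\bar\sigma\approx0.1127$ is the constant of \cite[Corollary 2.5]{MNS}.
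\end{cor}

We do not treat thick interfaces, and for $d\ge3$ we do not identify the $\Gamma$-limit at non-smooth sets. The restriction $d\le7$ is used only in Proposition \ref{prop:layered}.

\subsection{Outline of the proof}

In the spirit of the selection principle of \cite{CL}, we replace a given function by a minimizer $u$ of a weakly penalized energy. This function almost solves the Euler--Lagrange equation, and its zero set $\Gamma$ is a smooth hypersurface with a quantitative bound on its curvature. Here we use Savin's theorem \cite{Sav} and the linear theory of transition layers familiar from \cite{DKW,WW}.

The main new step is to compare $u$ with $k*\sgn u$, where $k$ is the radial kernel that turns a half-space into the exact profile $U$. (Radial kernels with a prescribed marginal are used for a different purpose in \cite{Reg}.) This approximation makes no error on a flat interface, and it superposes the tails of different layers correctly. Its energy can be written as an integral over $\Gamma$ of a density that measures the deviation of $\{u>0\}$ from its tangent half-space. The leading term of the density has the form found for sharp interfaces in \cite[Lemma 3.1]{MNS}, but with a new kernel. We show by a spectral representation that this kernel is positive outside a small ball. The oddness of $U$ makes all other terms quadratic in the deviation, with a small coefficient. This gives coercivity at $\gamma=\gamma_c$.

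Finally, we blow up around points where the deviation is small. A Liouville theorem for the linearized equation shows that only paraboloids occur, which identifies the density with a quadratic form in $A$.

\section{Preliminaries and the planar interface}\label{sec:prelim}

In this section and the next, $\delta$ is sufficiently small, and $C,c>0$ do not depend on $\delta$. We use two auxiliary lengths
\begin{align}
\rho:=\delta^\vartheta\ \ll\ r_0:=\delta^\theta,\qquad0<\theta<\vartheta\le\tfrac1{16}.
\end{align}
The letter $p$ denotes exponents depending only on $d$, and $X\lesssim Y$ means $X\le C\rho^{-p}Y$. Only finitely many such estimates occur, and we fix $\vartheta$ so small that $C\rho^{-p}\le\delta^{-1/4}$ in all of them. The exponent $\theta$ is fixed next, in \eqref{eq:theta}, and $\delta_0$ last. We set $\langle x\rangle:=(1+|x|^2)^{1/2}$, $x=(x',x_d)$ and
\begin{align}
w(t):=\frac{\delta}{\delta+|t|}\,e^{-0.9|t|}.
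\end{align}
We will use the standard bounds $K(x)\le C|x|^{1-d}e^{-0.95|x|}$ and $|\partial^iK^\flat(t)|\le C_i|t|^{-i-1/2}e^{-0.98|t|}$.

\begin{lemma}\label{lem:profile}
There are $\gamma_c$, with $\gamma_c\to\gamma_0$ as $\delta\to0$, and a smooth odd solution of
\begin{align}\label{eq:ODE}
-\delta^2U''+W'(U)=\delta\gamma_c(U-K^\flat*U)
\end{align}
such that for all $i\ge0$ and $t\ne0$
\begin{align}\label{eq:Ubounds}
\big|\partial^i\big(U-\tanh(\cdot/\delta)\big)\big|\le C_i\delta^{1-i},\qquad|\partial^i(U-\sgn)(t)|\le C_i(\delta+|t|)^{-i}w(t),
\end{align}
and
\begin{align}\label{eq:virial}
E^\flat_{\gamma_c}(U)=\frac1{2\pi}\int_\R\big(\delta+\gamma_c\beta'(l^2)\big)|\widehat{U'}(l)|^2\intd l=0 .
\end{align}
\end{lemma}

It is convenient to separate the part of the equation that is linear near the wells. Let
\begin{align}
\cM u:=4u-\delta^2\Delta u-\delta\gamma_c(u-K*u),\qquad T(u):=u-\tfrac14W'(u),\qquad\bar U:=T(U).
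\end{align}
The Euler--Lagrange equation reads $\cM u=4T(u)$. Since $T(\pm1)=\pm1$ and $T'(\pm1)=0$, the function $\bar U$ approaches $\pm1$ twice as fast as $U$ does. The linearization at $U(x_d)$ is $\cL:=\cM-4T'(U(x_d))$.

\begin{lemma}\label{lem:Liouville}
There is a smooth function $U_1$ with $U_1(0)=0$, all of whose derivatives are $O(e^{-|t|/2})$, such that for every symmetric $(d-1)\times(d-1)$ matrix $B$ the function
\begin{align}
\zeta_B(x):=-\tfrac12(Bx'\cdot x')\,U'(x_d)+(\tr B)\,U_1(x_d)
\end{align}
solves $\cL\zeta_B=0$. Furthermore, every continuous solution of $\cL\zeta=0$ of polynomial growth is a polynomial in $x'$, and it is determined by its trace $\zeta(\cdot,0)$.
\end{lemma}

The next lemma provides the kernels used to build diffuse interfaces from sets. The lower bound \eqref{eq:Lpos} expresses that distant layers repel each other.

\begin{lemma}\label{lem:kernels}
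There are smooth radial functions $k,\bar k$ of integral one with
\[
k*\sgn x_d=U(x_d),\qquad\bar k*\sgn x_d=\bar U(x_d),\qquad\cM k=4\bar k,
\]
such that for $i\le2$ and $r=|x|$
\begin{align}\label{eq:kbounds}
|\nabla^ik|\le C(\delta+r)^{-d-i}w(r),\qquad|\nabla^i\bar k|\le C(\delta+r)^{-d-i}w(r)^2.
\end{align}
Let $J:=\bar k*(\bar k-k)$ and $\Lambda(r):=r^{1-d}\int_r^\infty J(s)s^{d-1}\intd s$. Then
\begin{align}
|\Lambda(r)|&\le C\delta\, r(\delta+r)^{-d-1}e^{-0.9r}&&\text{for }r>0,\label{eq:Lupper}\\
\Lambda(r)&\ge c\,\delta e^{-1.05r}&&\text{for }r\ge\rho,\label{eq:Lpos}\\
\lim_{\delta\to0}\delta^{-1}\Lambda(r)&=\frac{\gamma_0}4\,r^{1-d}\int_r^\infty K(s)s^{d-1}\intd s&&\text{for }r>0.\label{eq:Llimit}
\end{align}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:profile}]
\textit{Step 1: Construct $U$ and $\gamma_c$.}
Let $U_0(t):=\tanh(t/\delta)$. The P\"oschl--Teller operator $L^\circ:=-\delta^2\partial_t^2+W''(U_0)$ has its spectrum in $\{0\}\cup[3,\infty)$, and its kernel is spanned by the even function $U_0'$. Its Dirichlet Green's function on the half-line is bounded by $C\delta^{-1}e^{-2|t-t'|/\delta}$. For $|\gamma-\gamma_0|\le\frac12$, equation \eqref{eq:ODE} with $\gamma$ in place of $\gamma_c$ and $U=U_0+\varphi$ becomes
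\[
L^\circ\varphi=\delta\gamma(U-K^\flat*U)-6U_0\varphi^2-2\varphi^3.
\]
The contraction principle gives an odd solution with $|\varphi|\le C\delta e^{-0.95|t|}$, depending continuously on $\gamma$. Differentiating the equation, we get $|\partial^i\varphi|\le C_i\delta^{1-i}e^{-0.95|t|}$. Consequently $E^\flat_\gamma(U)\to\frac43(1-\gamma/\gamma_0)$ uniformly in $\gamma$ as $\delta\to0$, and we let $\gamma_c$ be a zero of $\gamma\mapsto E^\flat_\gamma(U)$.

By Plancherel's theorem,
\[
N^\flat(U(s\,\cdot))=\frac1{4\pi}\int\frac{1-\beta(s^2l^2)}{s\,l^2}\,|\widehat{U'}(l)|^2\intd l.
\]
Since $U$ is a critical point, $\frac{\mathrm d}{\mathrm ds}E^\flat_{\gamma_c}(U(s\,\cdot))=0$ at $s=1$. Adding this derivative to $E^\flat_{\gamma_c}(U)$ gives \eqref{eq:virial}.

\textit{Step 2: Prove the second bound in \eqref{eq:Ubounds}.}
The case $i=0$ follows from Step 1. Let $i\ge1$, assume the bound for lower orders, and put $w_i:=(\delta+|t|)^{-i}w$ and $M:=\sup|\partial^iU|/w_i$, which is finite by Step 1. We have
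\begin{align}\label{eq:diffODE}
(4-\delta^2\partial_t^2)\partial^iU=4\partial^i(T(U))+\delta\gamma_c(\partial^iU-K^\flat*\partial^iU).
\end{align}
For $|t|\le R\delta$ the right-hand side is at most $C_Rw_i$. For $t\ge R\delta$ we have $|T'(U)|\le C/R$, so that $|\partial^i(T(U))|\le C(1+M/R)w_i$. To estimate the convolution at such a point $t$, we split $K^\flat(z)$ by a cutoff at $t/4\le|z|\le t/2$. The inner part contributes at most $CMw_i(t)$. In the outer part we move all derivatives onto the kernel and use $|U(t-z)-1|\le Ce^{-0.95(t-|z|)}$. This gives at most $Ct^{-i}e^{-0.95t}\le Cw_i(t)/\delta$. Negative $t$ are handled by symmetry. Since $(4-\delta^2\partial_t^2)^{-1}w_i\le Cw_i$, equation \eqref{eq:diffODE} yields $M\le C_R+C(R^{-1}+\delta)M$, and the claim follows for large $R$ and small $\delta$. Only finitely many orders $i$ are needed with constants uniform in $\delta$, so a single $\delta_0$ suffices.
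\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Liouville}]
The Fourier transform in $x'$ turns $\cL$ into the operators
\[
\cL_\xi=\cL_0+\delta^2|\xi|^2+\delta\gamma_c\big(\beta(|\xi|^2-\partial_t^2)-\beta(-\partial_t^2)\big)\qquad\text{on }L^2(\R).
\]
We have $\|\cL_0-L^\circ\|\le C\delta$ and $\cL_0U'=0$. Hence $\cL_0\ge2$ on the orthogonal complement of $U'$. By \eqref{eq:virial}, the equation $\cL_0U_1=-(\delta^2+\delta\gamma_c\beta'(-\partial_t^2))U'$ is therefore solvable in $H^2(\R)$. It says precisely that $\cL\zeta_B=0$. Adding a multiple of $U'$, we achieve $U_1(0)=0$.

We claim that $\cL_\xi$ is invertible for $\xi\ne0$. Let $a:=\min\{|\xi|^2,1\}$. By \eqref{eq:Ubounds} we have $|\widehat{U'}|\le C$ on $\R$ and $|\widehat{U'}|\ge1$ on $[-1,1]$. Using \eqref{eq:virial} and the strict convexity of $\beta$, we find
\[
\langle U',\cL_\xi U'\rangle=\frac{\delta\gamma_c}{2\pi}\int\big[\beta(l^2+|\xi|^2)-\beta(l^2)-|\xi|^2\beta'(l^2)\big]|\widehat{U'}|^2\intd l\ge c\delta a^2.
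\]
Moreover, $|\beta(l^2+|\xi|^2)-\beta(l^2)|\le a\beta(l^2)$, which is square integrable in $l$. For $\varphi\perp U'$ this gives $|\langle\varphi,\cL_\xi U'\rangle|\le C\delta a\|\varphi\|$ and $\langle\varphi,\cL_\xi\varphi\rangle\ge\|\varphi\|^2$. Thus $\cL_\xi$ is positive definite for small $\delta$.

Let $G$ be the kernel of $4\cM^{-1}$. A Neumann series around $(4-\delta^2\Delta)^{-1}$ shows that $\int|G|e^{0.9|x|}\intd x\le C$. A solution $\zeta$ of polynomial growth satisfies $\zeta=G*(T'(U)\zeta)$, and so it is bounded by a polynomial in $x'$ times $e^{-|x_d|/2}$. In particular $U_1$ has the stated decay, and so do its derivatives, by its equation. Hence $\zeta$ is a tempered distribution in $x'$ with values in $L^2(\R)$. Since $\cL_\xi^{-1}$ is smooth in $\xi\ne0$, the Fourier transform of $\zeta$ is supported at $\xi=0$, and $\zeta$ is a polynomial in $x'$. Its coefficients of top degree lie in $\ker\cL_0=\R U'$. As $U'(0)\ne0$, they vanish if $\zeta(\cdot,0)=0$.
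\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:kernels}]
\textit{Step 1: Construct the kernels.}
If $\varphi$ is smooth, even and rapidly decaying, then integrating the radial function $-\varphi'(r)/(2\pi r)$ over two variables gives back $\varphi$. For odd $d$ we apply this operation $(d-1)/2$ times to $U'/2$ and $\bar U'/2$. For even $d$ we integrate the kernels of dimension $d+1$ over one variable. The function $\bar U$ satisfies the second bound in \eqref{eq:Ubounds} with $w^2$ in place of $w$, and \eqref{eq:kbounds} follows. For $r\le\delta$ one uses here that $\varphi'(r)/r=\int_0^1\varphi''(sr)\intd s$. The radial functions $\cM k$ and $4\bar k$ have the same marginal, hence the same Fourier transform.

Splitting the convolution integrals at $|z|=r/2$, we see that $k_2:=\bar k*\bar k$ obeys the bound for $\bar k$, and $J$ the bound for $k$, in \eqref{eq:kbounds} with $i=0$. Together with $\int J\intd x=0$, this gives \eqref{eq:Lupper}.

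\textit{Step 2: Decompose $G$.}
Let $Y_\mu$ be the kernel of $(\mu^2-\Delta)^{-1}$. With $z:=(1+|\xi|^2)^{1/2}$ and $a:=4-\delta\gamma_c-\delta^2$ we have
\[
\widehat G=\frac{4z^j}{\delta^2z^{j+2}+az^j+\delta\gamma_c}.
\]
We claim that
\begin{align}\label{eq:Gsplit}
G=G_1-\delta\Phi,\qquad\int|G_1|e^{|x|/(2\delta)}\intd x\le C,
\end{align}
where $\Phi$ is a positive superposition of the $Y_\mu$ with $\mu\ge1$, $\|\Phi\|_{L^1}\le C$, and $\Phi\to\gamma_0K/4$ pointwise as $\delta\to0$.

For $j=2$ this is the partial fraction decomposition in $z^2$. It gives $G_1=O(\delta^{-2})Y_\mu$ with $\delta\mu\to2$, and $\Phi=(\gamma_0/4+o(1))Y_{\mu'}$ with $1<\mu'\le1+C\delta$.

For $j=1$ we regard $\widehat G$ as a function of $|\xi|^2\in\mathbb C\setminus(-\infty,-1]$, which corresponds to $\operatorname{Re}z>0$. The cubic has one negative root and two roots $(\pm2i+o(1))/\delta$ with positive real part. The latter give poles at $|\xi|^2=-\mu_\pm^2$, where $\delta\mu_\pm\to2$, with residues $a_\pm=O(\delta^{-2})$. Cauchy's formula, with $z=\pm is$ on the two sides of the cut, yields
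\[
\widehat G=\sum_\pm\frac{a_\pm}{|\xi|^2+\mu_\pm^2}-\delta\int_0^\infty\frac{\varrho(s)\intd s}{|\xi|^2+1+s^2},\qquad\varrho(s):=\frac{8\gamma_c}{\pi}\,\frac{s^2}{s^2(a-\delta^2s^2)^2+\delta^2\gamma_c^2}.
\]
Letting $|\xi|\to\infty$ shows that $\delta\int\varrho\le C\delta^{-2}$. We have $\varrho\le C$ on $[0,1/\delta]$, $\varrho\ge c$ on $[\delta,1/\delta]$, and $\varrho\to\gamma_0/(2\pi)$ pointwise on $(0,\infty)$. Since $K=\frac2\pi\int_0^\infty Y_{\sqrt{1+s^2}}\intd s$, the claim holds with $\Phi:=\int_0^{1/\delta}\varrho(s)Y_{\sqrt{1+s^2}}\intd s$.

\textit{Step 3: Determine the sign of $J$.}
Let $\Phi_1$ be the part of $\Phi$ with $\mu\le1.045$. In both cases $\Phi_1(r)\ge ce^{-1.03r}$. For $r\ge\rho/2$, the difference $\Phi-\Phi_1$ and its derivative are $\lesssim e^{-1.04r}$. Since $0\le-Y_\mu'\le(\mu+C/r)Y_\mu$, it follows that
\begin{align}\label{eq:slow}
\Phi(x-y)+|\nabla\Phi(x-y)|\lesssim e^{1.05|y|}\Phi(x)\qquad\text{if }|x|\ge\rho\text{ and }|x-y|\ge\rho/2.
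\end{align}
Now $k=G*\bar k$, so that $J=k_2-G_1*k_2+\delta\Phi*k_2$. Let $|x|\ge\rho$. By \eqref{eq:Gsplit}, the first two terms are $\lesssim\delta^2e^{-1.8|x|}$. In $(\Phi*k_2-\Phi)(x)=\int(\Phi(x-y)-\Phi(x))k_2(y)\intd y$, the region $|y|\le\rho/2$ contributes $\lesssim\delta\Phi(x)$, by \eqref{eq:slow} and $\int|y||k_2|\intd y\le C\delta$. Elsewhere $|k_2(y)|\lesssim\delta^2e^{-1.8|y|}$, and we use \eqref{eq:slow} where $|x-y|\ge\rho/2$ and $\|\Phi\|_{L^1}\le C$ otherwise. Altogether,
\[
|J-\delta\Phi|\lesssim\delta^2\Phi\qquad\text{outside }B_\rho.
\]
This proves \eqref{eq:Lpos} and, by dominated convergence, \eqref{eq:Llimit}.
\end{proof}

\section{Compactness}\label{sec:compact}

We work with functions on $\R^d$ that are periodic with respect to a torus $\T=\R^d/L\mathbb Z^d$, where $L\ge4$. Energies, and integrals over $\T$ or over a periodic hypersurface, are taken over one period. Convolutions are taken over $\R^d$. No constant depends on $L$.

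For a smooth function $u$ we define the residual $f$ and its envelope $f^*$ by
\begin{align}\label{eq:f}
\cM u-4T(u)=\delta f,\qquad f^*(x):=\sup_{z}e^{-|x-z|}\big(|f(z)|+\delta|\nabla f(z)|\big).
\end{align}
Thus $f$ is the $L^2$-gradient of $E_{\gamma_c}$ at $u$. Let $\Gamma:=\{u=0\}$, let $t(x)$ be the signed distance to $\Gamma$, positive where $u>0$, and let $\nu$ be the unit normal pointing into $\{u>0\}$. We orient $A$ so that $A(y)$ is the Hessian of the function whose graph over the tangent plane at $y$, in the direction $\nu(y)$, is $\Gamma$. For $y\in\Gamma$ we write $z_\nu:=z\cdot\nu(y)$ and
\begin{align}
S_y:=\{z\in\R^d:\ \sgn u(y+z)\ne\sgn z_\nu\},\qquad\zeta_y(z):=u(y+z)-U(z_\nu).
\end{align}

\subsection{Regularity of the interface}

\begin{Def}
Let $\delta/\eps_0\le r\le1$, where $\eps_0>0$ is a small constant fixed in Lemma \ref{lem:barrier}. A smooth periodic function $u$ is \emph{$r$-layered} if
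\[
|u|\le2,\qquad f^*\le1,\qquad|u-\tanh(t/\delta)|\le\eps_0,
\]
and if $\Gamma$ is a regular level set, possibly empty, of reach at least $r$. The last condition means that the balls $B_r(y\pm r\nu(y))$, $y\in\Gamma$, do not meet $\Gamma$. We call $u$ \emph{layered} if it is $r_0$-layered.
\end{Def}

The aim of this subsection is to show that almost minimizers are layered. We need a maximum principle and a curvature estimate, both of which will be used again.

\begin{lemma}\label{lem:barrier}
Let $u$ be $r$-layered, and let $v$ and $\varpi>0$ be periodic $C^2$ functions with $|v-\tanh(t/\delta)|\le\eps_0$ and $|\nabla\varpi|+|\nabla^2\varpi|\le C\varpi$. If $|u-v|\le\varpi$ on $\Gamma$ and
\[
|-\delta^2\Delta(u-v)+W'(u)-W'(v)|\le\varpi\qquad\text{in }\R^d,
\]
then $|u-v|+\delta|\nabla(u-v)|\le C\varpi$ in $\R^d$.
\end{lemma}

\begin{lemma}\label{lem:curv}
There is $c_0>0$ with the following property. Let $u$ be $r$-layered, $y\in\Gamma$ and $\tilde f:=f(y+\cdot)-\gamma_cK*\zeta_y$. Suppose that $X\le Z\le c_0/\delta$ and
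\begin{align}\label{eq:XZ}
|\tilde f(z)|+\delta|\nabla\tilde f(z)|\le Xe^{c_0|z|/\delta},\qquad|\zeta_y(z)|\le\delta Ze^{c_0|z|/\delta}\qquad\text{for all }z.
\end{align}
Then the function $h$ that represents $\Gamma$ over its tangent plane at $y$ satisfies
\begin{align}
|\nabla^2h(z')-A(y)|&\le CZ(|z'|/\delta)^{1/2}\qquad\text{for }|z'|\le\delta,\label{eq:Holder}\\
|H(y)|&\le C(X+\delta Z+\delta Z^2),\label{eq:H}\\
|A(y)|&\le C\Big(\frac r\delta\Big)^{\theta/2}\sup_{\Gamma\cap B_r(y)}|H|+C\,\frac{|S_y\cap B_r|}{r^{d+1}}+C\Big(\frac\delta r\Big)^{1/2}Z.\label{eq:A}
\end{align}
\end{lemma}

\begin{prop}\label{prop:layered}
Let $u$ be smooth and periodic with $|u|\le2$ and $f^*\le1$. Suppose that the local part $E_0$ of the energy satisfies
\begin{align}\label{eq:almost}
E_0(u)\le E_0(v)+20\int_\T|u-v|\intd x\qquad\text{for all periodic }v\text{ with }|v|\le2.
\end{align}
Then $u$ is layered.
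\end{prop}

\begin{proof}[Proof of Lemma \ref{lem:barrier}]
There is $b\in C^2([0,\infty))$, positive and eventually constant, with $-b''+W''(\tanh s)b\ge1$. Indeed, this operator maps $\tanh s$ to $4\tanh^3s$. It suffices to add to $\tanh s$ a small multiple of a non-negative test function equal to $1-2s^2$ near zero, to flatten the sum at large $s$, and to normalize.

The coefficient $a:=(W'(u)-W'(v))/(u-v)$ is within $C\eps_0$ of $W''(\tanh(t/\delta))$, and $|\Delta t|\le C/r$ where $b'(|t|/\delta)\ne0$. If $\eps_0$ is small, we thus have $(-\delta^2\Delta+a)(b(|t|/\delta)\varpi)\ge\varpi/2$ outside $\Gamma$. Evaluating at a maximum point of $|u-v|/(b\varpi)$ gives $|u-v|\le C\varpi$. The gradient bound follows from interior estimates.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:curv}]
\textit{Step 1: Estimate $H$.}
We take $\nu(y)=e_d$ and, in this step, measure lengths in units of $\delta$. Then $\zeta=\zeta_y$ solves
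\[
-\Delta\zeta+W'(U+\zeta)-W'(U)-\delta\gamma_c\zeta=\delta\tilde f.
\]
Interior estimates give $|\nabla\zeta|\le C\delta Ze^{c_0|z|}$ and $\|\zeta\|_{C^{2,1/2}(B_2)}\le C\delta Z$. As $\Gamma$ is the zero set of $U+\zeta$, the implicit function theorem gives \eqref{eq:Holder}, and $\delta|H(y)|\le C|\Delta'\zeta(0)|$, where $\Delta'$ is the Laplacian in $z'$.

Let $\mathcal K:=-\Delta+W''(\tanh z_d)$. By \eqref{eq:Ubounds} and the boundedness of $\zeta$,
\[
|\mathcal K\zeta|+|\nabla\mathcal K\zeta|\le C\delta X'e^{2c_0|z|},\qquad X':=X+\delta Z+\delta Z^2.
\]
Let $P$ be the orthogonal projection onto $\cosh^{-2}z_d$ in $L^2(\mathrm dz_d)$. Then
\[
-\Delta'P\zeta=P\mathcal K\zeta,\qquad(\mathcal K+P)(\zeta-P\zeta)=\mathcal K(\zeta-P\zeta)=(1-P)\mathcal K\zeta.
\]
The first equation gives $|\Delta'P\zeta(0)|\le C\delta X'$. The quadratic form of $\mathcal K+P$ is coercive on $H^1(\R^d)$. Conjugation by $e^{-3c_0\langle z\rangle}$ changes it by at most $Cc_0\|\cdot\|_{H^1}^2$, because the kernel of $P$ decays exponentially. For small $c_0$, the second equation therefore gives $\|e^{-3c_0\langle z\rangle}(\zeta-P\zeta)\|_{L^2}\le C\delta X'$. By Schauder estimates, $|\nabla^2(\zeta-P\zeta)(0)|\le C\delta X'$. This proves \eqref{eq:H}.

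\textit{Step 2: Estimate $A$.}
Now we measure lengths in units of $r$. On a ball $B_c\subset\R^{d-1}$ we have $|\nabla^2h|\le C$. The mean curvature equation for $h$ is thus a linear, uniformly elliptic equation in non-divergence form with Lipschitz coefficients. Write $h=h_1+h_2$, where $h_1$ solves the homogeneous equation and $h_2$ has zero boundary values. Then $\|h_2\|_{W^{2,s}}\le C\sup|H|$ for $s=4(d-1)/\theta$, and $|\nabla^2h_1|\le C\|h_1\|_{L^1}$ on $B_{c/2}$. We average $\nabla^2h$ over the ball of radius $(\delta/r)^2$, use \eqref{eq:Holder}, and bound $\|h\|_{L^1}$ by the rescaled volume of $S_y\cap B_r$. This gives \eqref{eq:A}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:layered}]
We argue along an arbitrary sequence of such functions with $\delta\to0$.

\textit{Step 1: Blow up at the scale $\delta$.}
For any choice of base points $x$, the functions $u(x+\delta\,\cdot)$ subconverge in $C^2_{\rm loc}$. By \eqref{eq:almost} and the maximum principle, the limit is a local minimizer of $\int\frac12|\nabla u|^2+W(u)$ in $\R^d$ with values in $[-1,1]$. Savin's theorem \cite{Sav} states that for $d\le7$ such minimizers depend on one variable only. The limit is therefore $\pm1$ or a rotated translate of $\tanh x_d$. It follows that $\sup|u-\tanh(t/\delta)|\to0$, and that $\Gamma$ is a regular level set whose reach $r$ satisfies $r/\delta\to\inf\!ty$. Suppose, for contradiction, that $r<r_0$ along a subsequence.

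\textit{Step 2: Bound the mean curvature.}
Let $v$ be $\tanh(t/\delta)$, cut off to $\sgn t$ in the region $r/4\le|t|\le r/2$. Then $|-\delta^2\Delta v+W'(v)|\le C\delta/r$, while $|-\delta^2\Delta u+W'(u)|\le C\delta$. Lemma \ref{lem:barrier} gives $|u-v|\le C\delta/r$. Since $|t(y+z)-z_\nu|\le C|z|^2/r$, we obtain $|\zeta_y(z)|\le C(\delta/r)\langle z/\delta\rangle^2$. Hence \eqref{eq:XZ} holds with $X=C$ and $Z=C/r$, so that $r|H|\le C(r+\delta/r)$. As $r\le\delta^\theta$, estimate \eqref{eq:A} yields
\begin{align}\label{eq:rA}
r|A(y)|\le Cr^{-d}|S_y\cap B_r|+o(1)\qquad\text{uniformly on }\Gamma.
\end{align}

\textit{Step 3: Blow up at the scale $r$.}
For any choice of $y\in\Gamma$, the functions $u(y+r\,\cdot)$ locally minimize the Modica--Mortola functional with parameter $\delta/r\to0$, up to a volume term with coefficient $20r\to0$. They therefore subconverge in $L^1_{\rm loc}$ to $\chi_D$, where $D$ locally minimizes the perimeter \cite{Mod79,Mod87}. The two tangent unit balls at the origin lie in opposite phases. Thus $D$ is non-trivial, and hence it is a half-space because $d\le7$ \cite{Giu}. The same two balls show that $D$ is the limit of the tangent half-spaces. Consequently, $r^{-d}|S_y\cap B_{Rr}|\to0$ for every $R$, uniformly in $y$. Together with \eqref{eq:rA} and the bound on the reach, this shows that $\Gamma\cap B_{10r}(y)$ is a single graph with $r|\nabla^2h|\to0$. The reach of $\Gamma$ is then at least $2r$, a contradiction.
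\end{proof}

\subsection{Coercivity at the critical coupling}

Let $u$ be layered. We measure the distance from a flat interface by
\begin{align}
m(y):=\int_{S_y}e^{-0.6|z|}\intd z,\qquad g(x):=f^*(x)+\sup_{\Gamma\cap B_1(x)}(|A|+m),\qquad\eta^2:=\omega*g^2,
\end{align}
where $\omega(x):=\langle x\rangle^{-d-1/2}$ and $\sup\emptyset:=0$. We assume $\eta>0$, since otherwise $\Gamma=\emptyset$, $f=0$ and $u\equiv\pm1$ by the maximum principle. Directly from the definitions,
\begin{align}\label{eq:eta}
g\le C\eta\le C/r_0,\qquad|\nabla\eta|+|\nabla^2\eta|\le C\eta,\qquad\eta(x+z)\le C\langle z\rangle^d\eta(x).
\end{align}
The bound on the reach implies $\Hd^{d-1}(\Gamma\cap B_1(x))\le C/r_0$ and
\begin{align}\label{eq:near}
S_y\cap B_{cr_0}\subset\{|z_\nu|\le C\eta(y)|z'|^2\},
\end{align}
where $z'$ is the tangential part of $z$.

Let $\tau_\pm(y)$ be the supremum of all $s$ with $B_s(y\pm s\nu(y))\cap\Gamma=\emptyset$, and let $\tau:=\min\{\tau_+,\tau_-\}$. Up to a null set, the points $x=y+t\nu(y)$ with $y\in\Gamma$ and $-\tau_-<t<\tau_+$ parametrize $\T$ if $\Gamma\ne\emptyset$. The Jacobian is $\mathcal J:=\det(I-tA)$. We define
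\begin{align}
u_0:=k*\sgn u,\qquad\bar u_0:=\bar k*\sgn u,\qquad\phi:=u-u_0,\qquad\mathcal R:=T(u_0)-\bar u_0,
\end{align}
as well as $\psi:=u_0-U(t)$ and $\bar\psi:=\bar u_0-\bar U(t)$. The next lemma bounds all errors linearly in $\eta$, with no additive term depending on $\delta$.

\begin{lemma}\label{lem:ansatz}
For $x=y+t\nu(y)$ with $-\tau_-<t<\tau_+$ we have
\begin{align}
|\psi(x)|\lesssim\delta e^{0.3|t|}\eta(y),\qquad|\bar\psi(x)|+|\mathcal R(x)|\lesssim\delta e^{-0.6|t|}\eta(y).\label{eq:psi}
\end{align}
Furthermore,
\begin{gather}
|\phi|+\delta|\nabla\phi|\lesssim\delta\eta,\qquad|\zeta_y(z)|\lesssim\delta\langle z/\delta\rangle^{d+1}e^{0.6|z|}\eta(y),\label{eq:phi}\\
e^{-1.25\tau(y)}\lesssim\eta(y).\label{eq:gap}
\end{gather}
\end{lemma}

Conversely, $\eta$ is controlled by an integral norm of $m$, which is the quantity seen by the energy.

\begin{lemma}\label{lem:etam}
We have
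\begin{align}\label{eq:etam}
\eta(x)^2\le Cr_0^{-p}\Big(\int_\Gamma\omega(x-y)m(y)^2\intd\Hd^{d-1}(y)+\omega*(f^*)^2(x)\Big),
\end{align}
where the integral extends over all periods. Moreover, \eqref{eq:Holder} holds with $Z=\delta^{-1/4}\eta(y)$.
\end{lemma}

\begin{prop}\label{prop:coercive}
There is a function $e$ on $\Gamma$, given by \eqref{eq:e}, such that
\begin{gather}
\Big|E_{\gamma_c}(u)-\int_\Gamma e\intd\Hd^{d-1}\Big|\le\rho^2\int_\T\big(f^*\eta+\eta^2\min\{1,\eta\}\big)\intd x,\label{eq:bulk}\\
e\ge cm^2-C\rho^2\eta^2.\label{eq:elower}
\end{gather}
Furthermore,
\begin{align}\label{eq:coercive}
E_{\gamma_c}(u)\ge c\int_\Gamma m^2\intd\Hd^{d-1}-\int_\T(f^*)^2\intd x.
\end{align}
\end{prop}

\begin{cor}\label{cor:positive}
We have $E_{\gamma_c}\ge0$ on every torus and on $\mathcal A$. If \eqref{eq:scaling} holds and $E_{\gamma_n}(u_n)\le C\lambda_n^{d-3}$, then $E_0(u_n)+N(u_n)\le C\lambda_n^{d-1}$.
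\end{cor}

\begin{proof}[Proof of Lemma \ref{lem:ansatz}]
\textit{Step 1: Estimate $\psi$, $\bar\psi$ and $\mathcal R$.}
Splitting the integral at $|z|=\rho$ and using \eqref{eq:near}, we get
\begin{align}\label{eq:I}
\int_{S_y}(\delta+|z|)^{-d-1}e^{-0.6|z|}\intd z\le C|\log\delta|\,\eta(y)+\rho^{-d-1}m(y)\lesssim\eta(y).
\end{align}
By Lemma \ref{lem:kernels},
\begin{align}\label{eq:psiformula}
\psi(x)=-2\int_{S_y}k(z-t\nu)\sgn z_\nu\intd z,
\end{align}
and the same holds for $\bar\psi$ and $\bar k$. The ball $B_{|t|}(t\nu)$ does not meet $S_y$. For $z\in S_y$ we thus have $|z-t\nu|\ge\max\{|t|,|z|-|t|\}$, and so
\begin{align}\label{eq:geom}
|z-t\nu|\ge|z|/2,\qquad a'|z-t\nu|\ge a|z|+(a'-2a)|t|\quad\text{for }0\le a\le a'.
\end{align}
The bounds on $\psi$ and $\bar\psi$ follow from \eqref{eq:kbounds}, \eqref{eq:I} and \eqref{eq:geom} with $a=0.6$ and $a'=0.9$ or $a'=1.8$, respectively. Integrating \eqref{eq:kbounds} outside $B_{|t|}$ also gives
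\begin{align}\label{eq:tails}
|u_0-\sgn t|\le Cw(t),\qquad|\bar u_0-\sgn t|\le Cw(t)^2.
\end{align}
Hence $|\mathcal R|=|T(U+\psi)-T(U)-\bar\psi|\le Cw|\psi|+|\bar\psi|$, which completes the proof of \eqref{eq:psi}.

\textit{Step 2: Estimate $\phi$ and $\zeta_y$.}
Since $\cM u_0=4\bar u_0$, we have
\[
-\delta^2\Delta\phi+W'(u)-W'(u_0)=\delta\gamma_c(\phi-K*\phi)+4\mathcal R+\delta f,\qquad\phi=-\psi\quad\text{on }\Gamma.
\]
By \eqref{eq:psi} for $|t|\le1$ and \eqref{eq:tails} otherwise, $|u_0-\tanh(t/\delta)|\le\eps_0$. Let $M:=\sup|\phi|/\eta$. As $K*\eta\le C\eta$, Lemma \ref{lem:barrier} applies with $\varpi=C\delta(\rho^{-p}+M)\eta$. Absorbing the term with $M$ gives the first bound in \eqref{eq:phi}. For the second, we write $\zeta_y(z)-\phi(y+z)$ as in \eqref{eq:psiformula} and use \eqref{eq:I} together with
\[
|k(\tilde z-z)|\le C\delta\langle z/\delta\rangle^{d+1}e^{0.6|z|}(\delta+|\tilde z|)^{-d-1}e^{-0.6|\tilde z|}.
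\]

\textit{Step 3: Estimate $\tau$.}
If $|A(y)|\ge1/(2\tau)$, then \eqref{eq:gap} is clear. Otherwise one of the two tangent balls of radius $\tau$ touches $\Gamma$ at a second point $\tilde y$, and $|\nu(y)-\nu(\tilde y)|=|y-\tilde y|/\tau$. If $|y-\tilde y|\le cr_0$, this implies $1/\tau\le C\eta(y)$. If not, we compare the tangent half-spaces at $y$ and $\tilde y$ inside $B_1(y)$. There their symmetric difference has volume at least $c|\nu(y)-\nu(\tilde y)|$, so that
\[
cr_0/\tau\le C\big(m(y)+e^{1.2\tau}m(\tilde y)\big)\le C\langle\tau\rangle^de^{1.2\tau}\eta(y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:etam}]
The convolution of $|x|^{1-d}$ with the Poisson kernel at height $\delta$ is a multiple of $(\delta^2+|x|^2)^{(1-d)/2}$. Hence $|K*k|+\delta|K*\nabla k|\le C(\delta+|x|)^{1-d}e^{-0.9|x|}$. Moreover, by \eqref{eq:near},
\[
\int_{S_y}(\delta+|z|)^{1-d}e^{-0.6|z|}\intd z\le Cr_0^2\eta(y)+Cr_0^{1-d}m(y).
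\]
Together with \eqref{eq:phi}, this shows that \eqref{eq:XZ} holds with
\[
X=C\big(f^*+r_0^2\eta+r_0^{1-d}m\big)(y),\qquad Z=\delta^{-1/4}\eta(y).
\]
By \eqref{eq:eta} we have $\delta Z+\delta Z^2\le CX$, so that $|H(y)|\le CX$. Estimate \eqref{eq:A} with $r=r_0$ now gives
\[
|A(y)|\le Cr_0\eta(y)+Cr_0^{-d-1}\Big(f^*(y)+\sup_{\Gamma\cap B_1(y)}m\Big).
\]
For $\tilde y\in\Gamma$ with $|y-\tilde y|\le s:=r_0^{d+2}$, a comparison of the tangent half-spaces yields $m(y)\le Cm(\tilde y)+Cs\eta(y)$. Averaging over $\tilde y$, we obtain
\[
g(x)\le Cr_0\eta(x)+Cr_0^{-p}\big(f^*(x)+\|m\|_{L^2(\Gamma\cap B_3(x))}\big).
\]
We square, convolve with $\omega$, and absorb the first term using $\omega*\omega\le C\omega$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:coercive}]
\textit{Step 1: Pass from $u$ to $u_0$.}
The energy is a quartic polynomial, and its gradient at $u_0$ is $-4\mathcal R/\delta$. The trapezoidal rule with its exact remainder gives
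\begin{align}\label{eq:trapez}
E_{\gamma_c}(u)=E_{\gamma_c}(u_0)-\frac2\delta\int_\T\mathcal R\phi\intd x+\int_\T\Big(\frac12f\phi-\frac{u+u_0}{2\delta}\phi^3\Big)\intd x.
\end{align}
By \eqref{eq:phi} and \eqref{eq:eta}, the last integral is bounded by the right-hand side of \eqref{eq:bulk}. We will write the other two terms as $\int_\Gamma e$. They vanish if $\Gamma=\emptyset$.

\textit{Step 2: Rewrite the energy of $u_0$.}
Let $\Pi(v,\bar v):=W(v)-2(\bar v-v)^2$. From $\cM u_0=4\bar u_0$ we get
\[
\delta E_{\gamma_c}(u_0)=\int_\T\big(2u_0(\bar u_0-u_0)+W(u_0)\big)\intd x=2\int_\T\sgn u\;(J*\sgn u)\intd x+\int_\T\Pi(u_0,\bar u_0)\intd x.
\]
Since $J=-\operatorname{div}(\Lambda(|z|)z/|z|)$, the divergence theorem yields
\begin{align*}
2\int_\T\sgn u\;(J*\sgn u)\intd x&=-4\int_\Gamma\int\Lambda(|z|)\frac{z_\nu}{|z|}\sgn u(y+z)\intd z\intd\Hd^{d-1}(y)\\
&=\int_\Gamma\Big(c_J+8\int_{S_y}\Lambda(|z|)\frac{|z_\nu|}{|z|}\intd z\Big)\intd\Hd^{d-1}(y),
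\end{align*}
where $c_J:=-4\int\Lambda(|z|)|z_d|/|z|\intd z$. The same computation for a half-space shows that
\[
c_J+\int_\R\Pi(U,\bar U)\intd t=\delta E^\flat_{\gamma_c}(U)=0.
\]
By \eqref{eq:tails}, both $\Pi(u_0,\bar u_0)$ and $\Pi(U,\bar U)$ are $O(w(t)^3)$. As $W'(U)=-4(\bar U-U)$, we have the identity
\[
\Pi(u_0,\bar u_0)=\Pi(U,\bar U)-4(\bar U-U)\bar\psi+W(U+\psi)-W(U)-W'(U)\psi-2(\bar\psi-\psi)^2.
\]
We pass to normal coordinates and use this identity on the symmetric interval $|t|<\tau$. Since $\Pi(U,\bar U)$ is even and $\bar U-U$ is odd, \eqref{eq:bulk} holds with
\begin{align}\label{eq:e}
e(y):=\int_{S_y}|z_\nu|\,\Theta_\tau(z)\intd z+\frac1\delta\int_{-\tau}^\tau Q\intd t+e_{\rm far}(y),
\end{align}
where
\begin{align*}
\Theta_\tau(z)&:=\frac8\delta\,\frac{\Lambda(|z|)}{|z|}+\frac8\delta\int_0^\tau(\bar U-U)(t)\,\frac{\bar k(z-t\nu)-\bar k(z+t\nu)}{z_\nu}\intd t,\\
Q&:=\Pi(U,\bar U)(\mathcal J-1+tH)-4(\bar U-U)\bar\psi\,(\mathcal J-1)\\
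&\qquad+\big[W(U+\psi)-W(U)-W'(U)\psi-2(\bar\psi-\psi)^2-2\mathcal R\phi\big]\mathcal J,\\
e_{\rm far}&:=\frac1\delta\int_{(-\tau_-,\tau_+)\setminus(-\tau,\tau)}\big(\Pi(u_0,\bar u_0)-2\mathcal R\phi\big)\mathcal J\intd t-\frac1\delta\int_{|t|>\tau}\Pi(U,\bar U)\intd t.
\end{align*}

\textit{Step 3: Estimate the three terms.}
For $|t|<\tau$ we have $|\mathcal J-1|\le C|tA|\le C$ and $|\mathcal J-1+tH|\le C|tA|^2$. Since $W''(\pm1)=4$, estimate \eqref{eq:tails} gives
\[
|W(U+\psi)-W(U)-W'(U)\psi-2\psi^2|\le Cw\psi^2.
\]
For all admissible $t$ we have $0\le\mathcal J\le C\langle t/r_0\rangle^d$. Lemma \ref{lem:ansatz} and \eqref{eq:eta} therefore imply
\begin{align}\label{eq:Q}
|Q|\lesssim\delta^2e^{-0.3|t|}\eta(y)^2,\qquad|e_{\rm far}|\lesssim\delta^2e^{-2.6\tau}+\delta e^{-0.1\tau}\eta(y)^2\lesssim\delta e^{-0.1\tau}\eta(y)^2.
\end{align}

Let $z\in S_y$ and $0<t<\tau$. We view $\bar k$ as a function of $|z|^2$ and note that $|z+t\nu|^2-|z-t\nu|^2=4tz_\nu$. By \eqref{eq:kbounds}, and by \eqref{eq:geom} for $\pm t$ with $a=1.3$ and $a'=1.8$,
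\[
|\bar k(z-t\nu)-\bar k(z+t\nu)|\le Ct|z_\nu|\,\delta^2(\delta+|z|)^{-d-4}e^{-1.3|z|+0.8t}.
\]
As $\int_0^\infty tw(t)e^{0.8t}\intd t\le C\delta$, this shows that
\begin{align}\label{eq:Theta}
\Big|\Theta_\tau(z)-\frac{8\Lambda(|z|)}{\delta|z|}\Big|\le C\delta^2(\delta+|z|)^{-d-4}e^{-1.3|z|}.
\end{align}
The same bound holds by continuity for $z_\nu=0$ and any $\tau\le\infty$. From \eqref{eq:Lpos}, \eqref{eq:Lupper} and \eqref{eq:near} we conclude that
\begin{align}\label{eq:Thetapos}
\Theta_\tau\ge ce^{-1.1|z|}\quad\text{on }S_y\setminus B_\rho,\qquad\int_{S_y\cap B_\rho}|z_\nu|\,(1+|\Theta_\tau|)\intd z\le C\rho^2\eta(y)^2.
\end{align}
In particular,
\begin{align}\label{eq:eD}
\Big|e(y)-\int_{S_y\setminus B_\rho}|z_\nu|\Theta_\tau\intd z\Big|\le C\rho^2\eta(y)^2.
\end{align}

\textit{Step 4: Conclude.}
For any $s>0$, splitting $S_y$ according to whether $|z_\nu|\le se^{|z|/2}$ gives
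\[
m\le Cs+s^{-1}\int_{S_y}|z_\nu|e^{-1.1|z|}\intd z.
\]
Optimizing in $s$ and using \eqref{eq:Thetapos} and \eqref{eq:eD}, we obtain \eqref{eq:elower}. By Lemma \ref{lem:etam}, the integrals of all error terms in \eqref{eq:bulk} and \eqref{eq:elower} are at most $C\rho^2r_0^{-p}\big(\int_\Gamma m^2+\int_\T(f^*)^2\big)$. We now fix $\theta$ so small that, for small $\delta$,
\begin{align}\label{eq:theta}
C\rho^2r_0^{-p}\le\rho.
\end{align}
This gives \eqref{eq:coercive}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:positive}]
Let $\hat u$ be the truncation of $u$ to $[-2,2]$ and $v:=u-\hat u$. Then $N(u)-N(\hat u)\le\int(4|v|+\frac12v^2)$ and $W(u)-W(\hat u)\ge12|v|+11v^2$. For $0\le\gamma\le3$ it follows that
\begin{align}\label{eq:trunc}
E_\gamma(\hat u)+\int|u-\hat u|\intd x\le E_\gamma(u).
\end{align}
A minimizer of $E_{\gamma_c}$ on a torus therefore satisfies $|u|\le2$ and $f=0$, and it is smooth. It also satisfies \eqref{eq:almost}, because $|N(u)-N(v)|\le4\int|u-v|$ if $|u|,|v|\le2$. By Propositions \ref{prop:layered} and \ref{prop:coercive}, its energy is non-negative. The statement on $\mathcal A$ follows by approximating $u+1$ by compactly supported functions and extending these periodically with $L\to\infty$. The last claim follows from $E_{\gamma_n}=E_{\gamma_c}+(\gamma_c-\gamma_n)N$.
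\end{proof}

\section{$\Gamma$-convergence}\label{sec:Gamma}

From now on $\delta$ is fixed, and constants may depend on it unless we say otherwise.

\subsection{The limiting energy density}

For a symmetric matrix $B$ we define
\[
\psi_B(t):=-\int_{\R^{d-1}}k(z',t)\,Bz'\cdot z'\intd z',
\]
and $\bar\psi_B$ in the same way with $\bar k$. The quadratic part of $Q$ is
\begin{align*}
Q_B:={}&\tfrac12t^2\,\Pi(U,\bar U)\big((\tr B)^2-|B|^2\big)+4t(\tr B)(\bar U-U)\bar\psi_B+\tfrac12W''(U)\psi_B^2\\
&-2(\bar\psi_B-\psi_B)^2-2\big(T'(U)\psi_B-\bar\psi_B\big)\big((\tr B)U_1-\psi_B\big).
\end{align*}
Taking $\nu=e_d$ in the definition of $\Theta_\infty$, we set
\begin{align}\label{eq:q}
q(B):=\frac18\int_{\R^{d-1}}(Bz'\cdot z')^2\,\Theta_\infty(z',0)\intd z'+\frac1\delta\int_\R Q_B\intd t.
\end{align}
This quadratic form is invariant under orthogonal conjugation. Hence
\[
q(B)=b_1(\tr B)^2+b_2|B|^2,
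\]
which defines the moduli. For $d=2$ only their sum is determined, and we put $b_2:=2b_1$.

\begin{lemma}\label{lem:blowup}
Let $u_n$ be layered, $y_n\in\Gamma_n$ and $\eps_n\to0$, with $\eta_n(y_n)\le C\eps_n$ and $f_n^*(y_n)=o(\eps_n)$. Then
\[
\liminf_{n\to\infty}\ \eps_n^{-2}\big(e_n(y_n)-q(A_n(y_n))\big)\ge0.
\]
If in addition the reach of $\Gamma_n$ is at least $c/\eps_n$, then this expression converges to zero.
\end{lemma}

\begin{proof}
\textit{Step 1: Show that the blow-up is a paraboloid.}
After a rigid motion, $y_n=0$ and $\nu(y_n)=e_d$. We pass to subsequences without relabeling. By \eqref{eq:eta}, $|A_n|\le C\langle x\rangle^d\eps_n$ and $m_n(0)\le C\eps_n$. As the reach is bounded below, in any fixed ball $\Gamma_n$ is eventually the graph of a single function $h_n$. We have $h_n/\eps_n\to h$ in $C^1_{\rm loc}$ and weakly-$*$ in $W^{2,\infty}_{\rm loc}$. The limit has polynomial growth, $h(0)=0$, $\nabla h(0)=0$, and by the definition of $\eta$
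\begin{align}\label{eq:growth}
\int_{\R^{d-1}}\langle x'\rangle^{-d-1/2}|\nabla^2h|^2\intd x'<\infty.
\end{align}
The measures $\eps_n^{-1}(\sgn u_n-\sgn x_d)\intd x$ converge locally to $-2h\,\Hd^{d-1}\llcorner\{x_d=0\}$. Their total variations with the weight $e^{-0.6|x|}$ are bounded. Since $k$ and $\bar k$ decay faster than this weight, their convolutions with these measures converge locally uniformly, and the limits have polynomial growth.

By \eqref{eq:phi} and \eqref{eq:eta}, $\phi_n/\eps_n$ also converges locally uniformly to a function of polynomial growth. Hence so does $\zeta_n/\eps_n$, where $\zeta_n:=u_n-U(x_d)$, and we call its limit $\zeta$. We have
\[
\cL\zeta_n=\delta f_n-6U\zeta_n^2-2\zeta_n^3.
\]
The second bound in \eqref{eq:phi} allows us to pass to the limit in the convolution with $K$, so that $\cL\zeta=0$. From $u_n(x',h_n(x'))=0$ we get $\zeta(x',0)=-U'(0)h(x')$. By Lemma \ref{lem:Liouville}, $h$ is a polynomial, and by \eqref{eq:growth} its degree is at most two. Thus $h=\frac12Bx'\cdot x'$ and, again by Lemma \ref{lem:Liouville}, $\zeta=\zeta_B$. The H\"older bound in Lemma \ref{lem:etam} gives $A_n(0)/\eps_n\to B$.

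\textit{Step 2: Pass to the limit in \eqref{eq:e}.}
By \eqref{eq:gap} we have $\tau_n\to\infty$, so that $e_{\rm far}=o(\eps_n^2)$ by \eqref{eq:Q}. On the normal line through the origin, the functions $\psi_n/\eps_n$, $\bar\psi_n/\eps_n$ and $\phi_n/\eps_n$ converge to $\psi_B$, $\bar\psi_B$ and $(\tr B)U_1-\psi_B$. By \eqref{eq:Q} and dominated convergence, $\eps_n^{-2}\int Q_n\intd t\to\int Q_B\intd t$. Finally, $\Theta_{\tau_n}\to\Theta_\infty$ locally uniformly, and so for every $R>\rho$
\[
\eps_n^{-2}\int_{S_{y_n}\cap B_R}|z_d|\Theta_{\tau_n}\intd z\to\frac12\int_{|z'|<R}h(z')^2\,\Theta_\infty(z',0)\intd z'.
\]
The integral over $S_{y_n}\setminus B_R$ is non-negative by \eqref{eq:Thetapos}, which proves the first claim. Under the additional assumption, $S_{y_n}\subset\{|z_d|\le C\eps_n|z|^2\}$. This integral is then at most $C\eps_n^2e^{-R/2}$ by \eqref{eq:Lupper} and \eqref{eq:Theta}, which proves the second.
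\end{proof}

\subsection{Upper bound}

\begin{lemma}\label{lem:upper}
Let $\Omega$ be a regular set. For large $\lambda$ there are $u_\lambda\in\mathcal A$, continuous in $\lambda$, with $|u_\lambda|\le2$ and $u_\lambda=\chi_{\lambda\Omega}$ at distance more than $2\log^2\lambda$ from $\partial(\lambda\Omega)$, such that
\[
\lambda^{3-d}E_{\gamma_c}(u_\lambda)\to\int_{\partial\Omega}q(A)\intd\Hd^{d-1},\qquad\lambda^{1-d}N(u_\lambda)\to N^\flat(U)\,\Hd^{d-1}(\partial\Omega)
\]
as $\lambda\to\infty$. Moreover, $q(B)\to\frac{j+1}{18}\big((\tr B)^2+2|B|^2\big)$ as $\delta\to0$.
\end{lemma}

\begin{proof}
Let $t$ be the signed distance to $\Gamma:=\partial(\lambda\Omega)$, and extend $H$ constantly along normals. Let $\varphi$ be a cutoff function equal to one on $[-1,1]$ and supported in $[-2,2]$. We define
\[
u_\lambda:=\sgn t+\varphi(t/\log^2\lambda)\big(U(t)-\sgn t+HU_1(t)\big).
\]
We may treat $u_\lambda$ as a periodic function, with a period so large that $E_{\gamma_c}$ and $N$ change by $o(\lambda^{d-3})$.

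In coordinates centered at $y\in\Gamma$ with $\nu(y)=e_d$ we have $t=z_d-\frac12A(y)z'\cdot z'+O(\lambda^{-2}|z|^3)$. Hence
\[
\zeta_y=\zeta_{A(y)}+O(\lambda^{-2}\langle z\rangle^4),
\]
together with three derivatives. Since $\cL\zeta_{A(y)}=0$, we get $|f|+|\nabla f|\le C\lambda^{-2}\log^8\lambda$ for $|t|\le\log^2\lambda$. For larger $|t|$ we have $|f|+|\nabla f|\le Ce^{-|t|/4}$. Thus $u_\lambda$ is layered with reach at least $c\lambda$, and
\[
\sup f^*=o(\lambda^{-1}),\qquad\int(f^*)^2\intd x=o(\lambda^{d-3}),\qquad\sup\eta\le C\lambda^{-1},\qquad\int\eta^2\intd x\le C\lambda^{d-3}.
\]
The first limit now follows from \eqref{eq:bulk} and Lemma \ref{lem:blowup}, and the second by dominated convergence.

To find the limit of $q$, we apply \eqref{eq:eD} to $u_\lambda$, where $\Omega$ has second fundamental form $B$ at some boundary point, and let $\lambda\to\infty$. As $\limsup_\lambda\lambda\sup\eta$ is bounded independently of $\delta$, this gives
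\[
\Big|q(B)-\frac18\int_{|z'|>\rho}(Bz'\cdot z')^2\Theta_\infty(z',0)\intd z'\Big|\le C_B\rho^2,
\]
with $C_B$ independent of $\delta$. We let $\delta\to0$ by means of \eqref{eq:Theta}, \eqref{eq:Lupper} and \eqref{eq:Llimit}. The average of $(Bz'\cdot z')^2$ over the unit sphere of $\R^{d-1}$ is $((\tr B)^2+2|B|^2)/(d^2-1)$. Polar coordinates then give
\[
\lim_{\delta\to0}q(B)=\frac{\gamma_0}{48}\int_\R|t|^3K^\flat(t)\intd t\ \big((\tr B)^2+2|B|^2\big).
\]
The third moment equals $8/\pi$ for $j=1$ and $6$ for $j=2$.
\end{proof}

In particular, $b_1$ and $b_2$ are positive once $\delta_0$ is small enough.

\subsection{Lower bound}

The following proposition reduces the lower bound to a statement about smooth sets.

\begin{prop}\label{prop:lower}
Assume \eqref{eq:scaling}. Let $v_n-\chi_\Omega\to0$ in $L^1(\R^d)$, with $|\Omega|<\infty$ and $\sup_nF_n(v_n)<\infty$. Then there are regular sets $\Omega_n$ and Borel sets $\cB_n\subset\partial\Omega_n$ such that
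\[
|\Omega_n\Delta\Omega|\to0,\qquad\sup_n\int_{\partial\Omega_n}(1+|A|^2)\intd\Hd^{d-1}<\infty,\qquad\Hd^{d-1}(\cB_n)\to0,
\]
and
\begin{align}\label{eq:lower}
F_n(v_n)\ge\int_{\partial\Omega_n\setminus\cB_n}\big(\sigma+q(A)\big)\intd\Hd^{d-1}-o(1).
\end{align}
If $d=2$, then $\cB_n=\emptyset$ for large $n$.
\end{prop}

\begin{proof}
We drop the index $n$ where possible and write $\tilde v:=v_n(\cdot/\lambda)$.

\textit{Step 1: Select an almost critical point.}
By \eqref{eq:trunc} and density we may assume that $|\tilde v|\le2$ and that $\tilde v=-1$ outside a ball $D_n$. Corollary \ref{cor:positive} gives $\int|\nabla\tilde v|^2\le C\lambda^{d-1}$. The mollification $\hat v$ of $\tilde v$ at unit scale thus satisfies $\int|\tilde v-\hat v|^2\le C\lambda^{d-1}$. We extend both functions periodically, with a period $L_n$ so large that the energy of $\tilde v$ changes by $o(\lambda^{d-3})$. Let $u$ minimize
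\[
E_{\gamma_n}(u)+\lambda^{-5/2}\int_\T|u-\hat v|^2\intd x.
\]
Comparing with $\tilde v$ and using $E_{\gamma_n}\ge0$, we find
\begin{align}\label{eq:select}
E_{\gamma_n}(u)\le\lambda^{d-3}\big(F_n(v_n)+o(1)\big),\qquad\int_\T|u-\tilde v|^2\intd x=o(\lambda^d).
\end{align}
The function $u$ is smooth, $|u|\le2$ by \eqref{eq:trunc}, and its residual is
\[
f=-(\gamma_c-\gamma_n)(u-K*u)-2\lambda^{-5/2}(u-\hat v).
\]
For large $n$ it satisfies the assumptions of Proposition \ref{prop:layered}, and so it is layered.

The equation gives $|(1-\Delta)(u+1)|\le C(|u+1|+K*|u+1|+|\hat v+1|)$. We invert $1-\Delta$ and iterate until the kernels are bounded, obtaining
\[
|u+1|+|\nabla u|\le Ce^{-|\cdot|/4}*(|u+1|+|\tilde v+1|).
\]
The same bound then holds for $\lambda^2f^*$. As $\int_\T(|u+1|^2+|\tilde v+1|^2)\le C\lambda^d$, we conclude from \eqref{eq:coercive} and Lemma \ref{lem:etam} that
\begin{align}\label{eq:apriori}
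\int_\T(f^*)^2+\int_\Gamma(f^*)^2\le C\lambda^{d-4},\qquad\int_\T\eta^2+\int_\Gamma\big(\eta^2+m^2+|A|^2\big)\le C\lambda^{d-3}.
\end{align}

\textit{Step 2: Estimate the densities where $\eta$ is small.}
Let $\eps\in(0,\frac12)$. There are $\eps'\in(0,\eps)$ and $C_\eps$ such that, for every layered function and every $y\in\Gamma$ with $\eta(y)\le\eps'$,
\begin{gather}
e(y)\ge q(A(y))-\eps\eta(y)^2-C_\eps f^*(y)^2,\label{eq:good1}\\
\frac14\int_{-\tau}^\tau\int K(z)\big(u(y+t\nu+z)-u(y+t\nu)\big)^2\intd z\ \mathcal J\intd t\ge(1-\eps)N^\flat(U).\label{eq:good2}
\end{gather}
Indeed, $e-q(A)\ge-C\eta^2$ by \eqref{eq:elower}. A sequence of counterexamples to \eqref{eq:good1} with $\eps'\to0$ and $C_\eps\to\infty$ would thus satisfy $f^*=o(\eta)$, contradicting Lemma \ref{lem:blowup}. Estimate \eqref{eq:good2} follows from Fatou's lemma, because $\tau\to\infty$, $\mathcal J\to1$ and $\zeta_y\to0$ locally uniformly as $\eta(y)\to0$, by Lemma \ref{lem:ansatz}.

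\textit{Step 3: Show that the rest does not lower the energy.}
Let $O_i:=\{x:\eta(x)>\eps'\eps^i\}$. There is an integer $i\in[0,1/\eps]$ with
\[
\int_{\Gamma\cap O_{i+1}\setminus O_i}m^2\le\eps\int_\Gamma m^2.
\]
By \eqref{eq:eta}, points $x\in O_i$ and $y\notin O_{i+1}$ satisfy $\langle x-y\rangle\ge c\eps^{-1/d}$. Put $\cB:=\Gamma\cap O_i$. Integrating \eqref{eq:etam} therefore gives
\[
\int_{O_i}\eta^2\intd x+\int_\cB\eta^2\le Cr_0^{-p}\Big(\int_\cB m^2+\eps^{1/(2d)}\int_\Gamma m^2+\int_\T(f^*)^2\Big),
\]
where $C$ does not depend on $\delta$. We now use \eqref{eq:bulk}, with \eqref{eq:elower} on $\cB$ and \eqref{eq:good1} on $\Gamma\setminus\cB$. By \eqref{eq:theta}, the term $c\int_\cB m^2$ absorbs the part of the errors on $O_i$ and $\cB$ that involves $\int_\cB m^2$. Outside $O_i$ we have $\eta\le\eps$. With \eqref{eq:apriori} we obtain
\[
\lambda^{3-d}E_{\gamma_c}(u)\ge\lambda^{3-d}\int_{\Gamma\setminus\cB}q(A)-C\eps^{1/(2d)}-C_\eps\lambda^{-1/2}.
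\]
Moreover, \eqref{eq:good2} and \eqref{eq:apriori} give
\[
\lambda^{3-d}(\gamma_c-\gamma_n)N(u)\ge(1-\eps)\sigma_n\lambda^{1-d}\Hd^{d-1}(\Gamma\setminus\cB),\qquad\Hd^{d-1}(\cB)\le C_\eps\lambda^{d-3}.
\]
In particular, $\Hd^{d-1}(\Gamma)\le C\lambda^{d-1}$. If $d=2$, then $\sup\eta^2\le C\int_\T\eta^2\le C/\lambda$, so that $\cB$ is empty for large $n$. We add the two lower bounds, use \eqref{eq:select}, and let $\eps=\eps_n\to0$ slowly. This gives \eqref{eq:lower} with $\lambda^{-1}\Gamma$ and $\lambda^{-1}\cB$ in place of $\partial\Omega_n$ and $\cB_n$.

\textit{Step 4: Return to the whole space.}
By \eqref{eq:select}, the set $\{u>0\}$ has volume at most $C\lambda^d$ per period. It is a union of balls of radius $r_0$. If $L_n$ was chosen large enough, the diameters of its components are therefore bounded independently of $L_n$, and the components that meet $D_n$ lie in a single period. We let $\lambda\Omega_n$ be their union, and $\lambda\cB_n:=\cB\cap\partial(\lambda\Omega_n)$. The components of $\{u>0\}\subset\T$ that are discarded lie where $\tilde v=-1$, so they have total volume $o(\lambda^d)$. Discarding them decreases the right-hand side of \eqref{eq:lower}. Finally, \eqref{eq:select} implies $|\Omega_n\Delta\Omega|\to0$.
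\end{proof}

\subsection{Concluding arguments}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
For $\gamma\le\gamma_c$ we have $E_\gamma\ge E_{\gamma_c}\ge0$ by Corollary \ref{cor:positive}. For $\gamma>\gamma_c$, Lemma \ref{lem:upper} applied to a ball gives $E_\gamma(u_\lambda)\le-c\lambda^{d-1}$ for large $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Corollary \ref{cor:positive}, a bound on $F_n(v_n)$ implies a bound on the Modica--Mortola energy of $v_n$ with parameter $\delta/\lambda_n$. Part i) is then the compactness theorem of \cite{Mod87}. Lemma \ref{lem:upper} gives the asymptotics of the moduli and the upper bound in iii). It also gives the upper bound in iv), since the upper $\Gamma$-limit is lower semicontinuous. The lower bound in iv) follows from i), Proposition \ref{prop:lower} and the definition of the relaxation.

For ii) we pass to a subsequence that realizes the lower limit, and take $\Omega_n$ and $\cB_n$ from Proposition \ref{prop:lower}. By Hutchinson's theorems \cite{Hut}, closed hypersurfaces with bounded $\int(1+|A|^2)$ subconverge to an integral curvature varifold $V$. Their second fundamental forms converge weakly as measure-function pairs, and integrals of positive definite quadratic forms are lower semicontinuous under this convergence. Setting $A$ to zero on $\cB_n$ does not change the weak limit, because $\int_{\cB_n}|A|\to0$. Thus \eqref{eq:lower} yields the inequality in ii). The bound $\|V\|\ge\Hd^{d-1}\llcorner\partial^*\Omega$ is the lower semicontinuity of the perimeter.

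By \cite{Man}, the tangent plane map of an integral curvature varifold is approximately differentiable almost everywhere, with differential given by the generalized curvature. If $\Omega$ is regular, the tangent planes of $V$ and of $\partial\Omega$ agree almost everywhere on $\partial\Omega$, and hence so do their second fundamental forms. The lower bound in iii) therefore follows from ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:min}]
Minimizers exist by the direct method. Let $\Omega'$ be a regular set compactly contained in $B_R$ with $|\Omega'|=|B_1|$. By continuity, there are $s_n\to1$ such that the functions $u_{s_n\lambda_n}(\lambda_n\,\cdot)$ from Lemma \ref{lem:upper} are admissible. Hence $\limsup_nF_n(v_n)\le\tilde F_\sigma(\Omega')$. By Theorem \ref{thm:main} i), a subsequence converges to $\chi_\Omega$ with $|\Omega|=|B_1|$.

For $d=2$, the minimizers of $\operatorname{rel}\tilde F_\sigma$ among sets of area $\pi$ are the disks and annuli in the statement, by \cite{GNR}; see \cite[Corollary 2.5]{MNS}. We take for $\Omega'$ a radially symmetric minimizer and choose $R$ accordingly. By Theorem \ref{thm:main} iv), $\Omega$ is a minimizer as well.

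For $d=3$ we take $\Omega'=B_1$ and $R>1$. We have $|A_V|^2\ge\frac12|H_V|^2$, and every non-zero integral $2$-varifold of finite mass with $H_V\in L^2$ satisfies $\int|H_V|^2\intd\|V\|\ge16\pi$, see \cite[Appendix A]{KS}. By Theorem \ref{thm:main} ii),
\[
\sigma\Hd^2(\partial^*\Omega)+16\pi\big(b_1+\tfrac12b_2\big)\le\tilde F_\sigma(B_1)=4\pi\sigma+16\pi\big(b_1+\tfrac12b_2\big).
\]
The isoperimetric inequality shows that $\Omega$ is a unit ball.
\end{proof}

\appendix

\section{Normalization of the model}

The planar diffuse interface energy in \cite[(1.4)]{MNS} has the form
\begin{align}\label{eq:original}
\int\Big(\frac12|\nabla u|^2+a(1-u^2)^2\Big)\intd x+\frac12\iint\frac{e^{-\alpha|x-y|}}{2\pi|x-y|}\,u(x)u(y)\intd x\intd y,
\end{align}
which we read on a large torus. The kernel has integral $1/\alpha$. Its local contribution $u^2/(2\alpha)$ moves the wells to $\pm u_*$, where $u_*^2=1-1/(4a\alpha)$. With $u(x)=u_*v(\alpha x)$, the energy \eqref{eq:original} equals $u_*^2\delta^{-1}E_\gamma(v)$ up to an additive constant, where $(d,j)=(2,1)$ and
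\[
\delta=\frac{\alpha}{u_*\sqrt{2a}},\qquad\gamma=\frac\delta{\alpha^3}.
\]
Conversely, every pair $(\delta,\gamma)$ is obtained from $\alpha=(\delta/\gamma)^{1/3}$ and $a=\alpha^2/(2\delta^2)+1/(4\alpha)$. Along the critical curve, thin interfaces correspond to large $a$.

The depth $a$ has to be treated as a parameter. For the value $a=9/32$ printed in \cite{MNS}, two wells exist only if $\alpha>8/9$, and then $\gamma<2\delta$. Since $N(v)\le\frac14\int|\nabla v|^2\intd x$ for $j=1$, the energy is bounded below by a positive multiple of its local part, and no critical regime occurs.

\begin{thebibliography}{99}
\small

\bibitem{ABJ} D. Andelman, F. Brochard, J.-F. Joanny, Phase transitions in Langmuir monolayers of polar molecules, \emph{J. Chem. Phys.} 86 (1987).

\bibitem{BFP} G. Bellettini, M. Freguglia, N. Picenni, On a conjecture of De Giorgi about the phase-field approximation of the Willmore functional, \emph{Arch. Ration. Mech. Anal.} 247 (2023).

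\bibitem{BM} G. Bellettini, L. Mugnai, Characterization and representation of the lower semicontinuous envelope of the elastica functional, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 21 (2004).

\bibitem{BDT} L. Bronsard, K. DeMason, I. Topaloglu, The liquid drop model with a Yukawa potential: existence of minimizers and sharp stability of the ball, arXiv:2608.19340.

\bibitem{CDFL} M. Chermisi, G. Dal Maso, I. Fonseca, G. Leoni, Singular perturbation models in phase transitions for second-order materials, \emph{Indiana Univ. Math. J.} 60 (2011).

\bibitem{CL} M. Cicalese, G. P. Leonardi, A selection principle for the sharp quantitative isoperimetric inequality, \emph{Arch. Ration. Mech. Anal.} 206 (2012).

\bibitem{CSZ} M. Cicalese, E. Spadaro, C. I. Zeppieri, Asymptotic analysis of a second-order singular perturbation model for phase transitions, \emph{Calc. Var. Partial Differential Equations} 41 (2011).

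\bibitem{DR} S. Daneri, E. Runa, A rigorous approach to pattern formation for isotropic isoperimetric problems with competing nonlocal interactions, arXiv:2406.13773.

\bibitem{DG} E. De Giorgi, Some remarks on $\Gamma$-convergence and least squares method, in \emph{Composite Media and Homogenization Theory}, Birkh\"auser, 1991.

\bibitem{DKW} M. del Pino, M. Kowalczyk, J. Wei, On De Giorgi's conjecture in dimension $N\ge9$, \emph{Ann. of Math.} 174 (2011).

\bibitem{FHLZ} I. Fonseca, G. Hayrapetyan, G. Leoni, B. Zwicknagl, Domain formation in membranes near the onset of instability, \emph{J. Nonlinear Sci.} 26 (2016).

\bibitem{Giu} E. Giusti, \emph{Minimal Surfaces and Functions of Bounded Variation}, Birkh\"auser, 1984.

\bibitem{GNR} M. Goldman, M. Novaga, M. R\"oger, Quantitative estimates for bending energies and applications to non-local variational problems, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 150 (2020).

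\bibitem{GZ} G. Gompper, S. Zschocke, Ginzburg--Landau theory of oil-water-surfactant mixtures, \emph{Phys. Rev. A} 46 (1992).

\bibitem{Hel} W. Helfrich, Elastic properties of lipid bilayers: theory and possible experiments, \emph{Z. Naturforsch. C} 28 (1973).

\bibitem{Hut} J. E. Hutchinson, Second fundamental form for varifolds and the existence of surfaces minimising curvature, \emph{Indiana Univ. Math. J.} 35 (1986).

\bibitem{KS} E. Kuwert, R. Sch\"atzle, Removability of point singularities of Willmore surfaces, \emph{Ann. of Math.} 160 (2004).

\bibitem{Man} C. Mantegazza, Curvature varifolds with boundary, \emph{J. Differential Geom.} 43 (1996).

\bibitem{MP} B. Merlet, M. Pegon, Large mass rigidity for a liquid drop model in 2D with kernels of finite moments, \emph{J. \'Ec. polytech. Math.} 9 (2022).

\bibitem{Mod79} L. Modica, $\Gamma$-convergence to minimal surfaces problem and global solutions of $\Delta u=2(u^3-u)$, in \emph{Recent Methods in Nonlinear Analysis}, Pitagora, 1979.

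\bibitem{Mod87} L. Modica, The gradient theory of phase transitions and the minimal interface criterion, \emph{Arch. Ration. Mech. Anal.} 98 (1987).

\bibitem{Mur} C. B. Muratov, Theory of domain patterns in systems with long-range interactions of Coulomb type, \emph{Phys. Rev. E} 66 (2002).

\bibitem{MNS} C. B. Muratov, M. Novaga, T. M. Simon, Euler's elastica functional as a large mass limit of a two-dimensional non-local isoperimetric problem, arXiv:2508.18894.

\bibitem{NT} Y. Nagase, Y. Tonegawa, A singular perturbation problem with integral curvature bound, \emph{Hiroshima Math. J.} 37 (2007).

\bibitem{OK} T. Ohta, K. Kawasaki, Equilibrium morphology of block copolymer melts, \emph{Macromolecules} 19 (1986).

\bibitem{Peg} M. Pegon, Large mass minimizers for isoperimetric problems with integrable nonlocal potentials, \emph{Nonlinear Anal.} 211 (2021).

\bibitem{PR} M. A. Peletier, M. R\"oger, Partial localization, lipid bilayers, and the elastica functional, \emph{Arch. Ration. Mech. Anal.} 193 (2009).

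\bibitem{Reg} D. Reggiani, Global minimality of lamellae for isotropic Ohta--Kawasaki and Yukawa energies, arXiv:2610.08485.

\bibitem{RS} M. R\"oger, R. Sch\"atzle, On a modified conjecture of De Giorgi, \emph{Math. Z.} 254 (2006).

\bibitem{Sav} O. Savin, Regularity of flat level sets in phase transitions, \emph{Ann. of Math.} 169 (2009).

\bibitem{SA} M. Seul, D. Andelman, Domain shapes and patterns: the phenomenology of modulated phases, \emph{Science} 267 (1995).

\bibitem{WW} K. Wang, J. Wei, Second order estimate on transition layers, \emph{Adv. Math.} 358 (2019).

\end{thebibliography}

\end{document}
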